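# A SHORT PROOF THAT POISSON POINT PROCESSES ARE FINITARILY ISOMORPHIC

Claude

*Autonomous unpublished manuscript*

Soo and Wilkens (*Ann. Probab.* **47** (2019) 3055–3081) showed that Poisson point processes on $\mathbb{R}^d$ of any two intensities are related by an isometry-equivariant isomorphism that is finitary in both directions. We give a short, self-contained proof, in which the distance between two nearby points stores an infinite stack of Poisson point processes.

**1. Introduction.** We first fix the terms used in the main theorem. Let $d\ge 1$. We identify a simple point measure with its support, and write $\mathbb{M}$ for the standard Borel space of locally finite subsets of $\mathbb{R}^d$. A random element $X$ of $\mathbb{M}$ is a *Poisson point process* of *intensity* $r>0$ if its numbers of points in disjoint Borel sets are independent, and the number in a set $A$ of finite Lebesgue measure $\mathcal{L}(A)$ is Poisson with mean $r\mathcal{L}(A)$. Its law $P_r$ is invariant under the group $G$ of all isometries of $\mathbb{R}^d$, and $(\mathbb{M},P_r,G)$ is called a *Poisson system*.

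The group $G$ acts coordinatewise on powers of $\mathbb{M}$, and a map that commutes with every $g\in G$ is *equivariant*. A *factor* from $r$ to $s$ is a measurable map $\phi:\mathbb{M}\to\mathbb{M}$ that carries $P_r$ to $P_s$ and is equivariant on a set of full measure. It is an *isomorphism* if it restricts to a bijection between sets of full measure. The isomorphism theory of Ornstein and Weiss [9] for amenable groups gives the following.

THEOREM 1 (Ornstein and Weiss). *For all $r,s>0$ there is an isomorphism from $r$ to $s$.*

Let $B(z,t)$ be the open ball with center $z$ and radius $t$. Two configurations *agree* on $A$ if they have the same intersection with $A$; tuples agree if each coordinate does. A *coding window* for $\phi$ is a function $w:\mathbb{M}\to\mathbb{N}\cup\{\infty\}$ such that, for all $\mu,\tilde\mu\in\mathbb{M}$ agreeing on $B(\mathbf{0},w(\mu))$, the images $\phi(\mu)$ and $\phi(\tilde\mu)$ agree on $B(\mathbf{0},1)$. A factor is *finitary* if it has an almost surely finite coding window. Our purpose is to give a simpler proof of the main theorem of [11].

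THEOREM 2 (Finitary isomorphism; Soo and Wilkens). *For all $d\ge1$ and $r,s>0$ there is a finitary isomorphism from $r$ to $s$ whose inverse is also finitary.*

Theorem 2 strengthens Theorem 1 in the way that the theorem of Keane and Smorodinsky [3] strengthens Ornstein's theorem on Bernoulli shifts [8]. Ball [1] constructed finitary thinnings of Poisson processes on the line. Holroyd, Lyons and Soo [2] constructed finitary factors between any two Poisson systems, and the proof in [11] rests on their machinery. Spinka [12] later gave a self-contained proof for translations of the line, as part of a theorem on renewal processes. Wilkens [13] proved the analogue of Theorem 2 over nondiscrete, noncompact, locally compact Polish groups; for the group $\mathbb{R}^d$ this again concerns translations.

We keep the plan of [11], which is to show that a Poisson process can emit an independent one of any intensity, and absorb it again.

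PROPOSITION 3. *For each $s>0$ there are measurable equivariant maps $\psi_s:\mathbb{M}\to\mathbb{M}^2$ and $\zeta_s:\mathbb{M}^2\to\mathbb{M}$ such that $\zeta_s\circ\psi_s$ is the identity, and $\psi_s$ carries $P_r$ to $P_r\times P_s$ for every $r>0$.*

This corresponds to [11], Proposition 4. Once the two maps are known to be local, Theorem 2 follows by passing from $P_r$ to $P_r\times P_s$, exchanging the coordinates, and passing to $P_s$. As in [2, 11], we draw randomness from a sparse set of sites, spend it on their Voronoi cells, and orient each cell by orthonormalizing $d$ nearby points. The simplification comes from two changes.

The first concerns the source of randomness. In [11] it is the position of a point inside a ball chosen by the selection rule of [2], and the necessary independence is imported from [2], Propositions 15 and 16. We use the length of an isolated pair of points. Independence then follows from one application of the Mecke formula, and the orientation is built into the definition of a site.

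The second concerns injectivity. In [11], each polytope needs its own injective simulation of a Poisson process, together with a leftover uniform variable. We decode every length, by one fixed map, into a sequence of Poisson processes on all of $\mathbb{R}^d$. Inside the cell we remove the first process and shift the others, as in Hilbert's hotel. This is invertible whatever the shape of the cell.

Both changes have antecedents. Simulating a process on the whole space and restricting it is a (noninvertible) device from [2], Section 2. On the line, points are moved inside a marker pattern to create independent marks in [5, 10]; see also [12]. The isolation condition (a) below is Matérn's hard-core rule [7], applied to pairs. No result of these papers is used in the proof.

**2. Preliminary results.** Beyond elementary properties of Poisson processes, we need two textbook facts. The first is the bivariate Mecke formula ([6], Theorem 4.4): if $X$ has law $P_r$ and $f\ge0$ is measurable, then

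$$
\mathbb{E}\sum_{x,y\in X,\ x\ne y} f(x,y,X)=r^2\iint \mathbb{E}f\big(x,y,X\cup\{x,y\}\big)\,dx\,dy, \tag{2.1}
$$

where the sum is over ordered pairs. The second is the isomorphism theorem for measures ([4], Theorem 17.41): given a nonatomic probability measure $Q$ on a standard Borel space, there is a Borel isomorphism from $(0,1)$ onto that space carrying Lebesgue measure to $Q$.

2.1. *Special pairs and their partition.* A *pair* of $\mu\in\mathbb{M}$ is a subset $\{c\pm v\}\subseteq\mu$ with $0<\|v\|<1$. Its *center* is $c$ and its *label* is $\|v\|^d\in(0,1)$. The pair is *special* if:

(a) every other pair of $\mu$ has its center at distance at least $5$ from $c$; and

(b) the other points of $\mu$ in $B(c,4)$ are exactly $c+v_1,\dots,c+v_d$, where $v_1,\dots,v_d$ is a basis of $\mathbb{R}^d$ and $3<\|v_1\|<\dots<\|v_d\|$.

The center $c$ of a special pair is a *site*. Its *frame* is the isometry $g_c(z)=c+Oz$, where the columns of $O$ are the Gram–Schmidt orthonormalization of $v_1,\dots,v_d$. Its *cell* is

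$$
V_c=\{z\in\mathbb{R}^d:\|z-c\|<\|z-c'\|\text{ for every other site }c'\}.
$$

Sites are at least $5$ apart. The cells are convex and disjoint, $V_c$ contains $B(c,1)$, and a bounded set meets only finitely many cells. If there is at least one site, the cells cover $\mathbb{R}^d$ up to a Lebesgue null set. Two more properties are immediate from the definitions.

(E) For $g\in G$, the special pairs of $g\mu$ are the images of those of $\mu$, with the same labels. The site $gc$ has frame $g\circ g_c$ and cell $gV_c$.

(L) Whether $c$ is a site, and if so its pair and its frame, is determined by $\mu\cap B(c,6)$.

To *relabel* a special pair $\{c\pm v\}$ with $u\in(0,1)$ is to replace it by $\{c\pm u^{1/d}v/\|v\|\}$. Thus the two points slide along their line and the center stays fixed. Condition (a) refers only to centers so that the following holds.

LEMMA 4 (Relabeling). *Let $\mu'$ be obtained from $\mu$ by relabeling any collection of special pairs. Then the special pairs of $\mu'$ are those of $\mu$, in their new positions. The sites, frames and cells are unchanged.*

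PROOF. Let $c$ be a site of $\mu$. Its two points lie in $B(c,1)$ before and after the relabeling. Every other point lies outside $B(c,3)$ before and after: by (b) if it does not move, and by (a) if it does. So the two points form a pair with each other and with no third point. Hence the pairs of $\mu'$ are those of $\mu$ in their new positions, with the same centers, and (a) holds for the same pairs as before.

Now take any pair, with center $c'$. Any other pair that moves is special, so its center $c$ is at distance at least $5$ from $c'$, and $B(c,1)$ misses $B(c',4)$. Thus nothing changes in $B(c',4)$ except possibly the given pair. So (b) also holds for the same pairs as before, with the same vectors $v_j$. □

Call $\mu$ *$n$-good* if every $z$ with $\|z\|\le 3n$ is at distance less than $n$ from some site.

LEMMA 5 (Abundance of sites). *Let $X$ have law $P_r$. Almost surely $X$ has infinitely many sites. Moreover, there are $C,a>0$, depending only on $d$ and $r$, such that $\mathbb{P}(X\text{ is not }n\text{-good})\le Ce^{-an^d}$ for all $n\ge1$.*

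PROOF. Let $y_j=(3+\frac{j}{d+1})e_j$, where $e_1,\dots,e_d$ is the standard basis, and let $\varepsilon>0$ be small. With positive probability, $X\cap B(\mathbf{0},7)$ consists of two points in $B(\mathbf{0},\varepsilon)$ and one point in each $B(y_j,\varepsilon)$. The first two points then satisfy (b). They form the only pair inside $B(\mathbf{0},7)$, so they satisfy (a) as well.

By (E) and (L), the events that $B(z,1)$ contains a site, for $z\in14\mathbb{Z}^d$, are therefore independent and have a common positive probability. This gives the first claim. It also shows that any given ball of radius $n/2$ contains no site with probability at most $C'e^{-an^d}$, for some $C',a>0$. By scaling, $\{z:\|z\|\le3n\}$ can be covered by a number of open balls of radius $n/2$ that depends only on $d$. If each of them contains a site, then $X$ is $n$-good. □

2.2. *Uniform labels.* Number the sites by distance from the origin, breaking ties lexicographically. The *skeleton* $\mu^\circ$ is obtained from $\mu$ by relabeling every special pair with $1/2$. By Lemma 4, the skeleton determines the sites, frames and cells of $\mu$, and together with the labels it determines $\mu$.

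LEMMA 6. *Let $X$ have law $P_r$, and let $U_i$ be the label of its $i$th special pair. Then $X^\circ,U_1,U_2,\dots$ are independent, and each $U_i$ is uniform on $(0,1)$.*

PROOF. Fix $i$, and write $\mu^i$ for $\mu$ with only its $i$th special pair relabeled with $1/2$. Let $A\subseteq\mathbb{M}$ and $I\subseteq(0,1)$ be Borel. For $c\in\mathbb{R}^d$ and $0<\|v\|<1$, put $X_{c,v}=X\cup\{c\pm v\}$ and

$$
q(c,v)=\mathbb{P}\big(\{c\pm v\}\text{ is the }i\text{th special pair of }X_{c,v},\text{ and }(X_{c,v})^i\in A\big).
$$

This depends on $v$ only through its direction. Indeed, let $v'$ have the same direction, with $0<\|v'\|<1$. Almost surely $X$ avoids $c\pm v$ and $c\pm v'$. In that case, if the added pair is special in one of $X_{c,v}$ and $X_{c,v'}$, then relabeling it gives the other. By Lemma 4, the events defining $q(c,v)$ and $q(c,v')$ coincide almost surely.

Apply (2.1) with the substitution $x=c+v$, $y=c-v$. The Jacobian is $2^d$ and each pair is counted twice, so

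$$
\mathbb{P}(U_i\in I,\ X^i\in A)=2^{d-1}r^2\int_{\mathbb{R}^d}\int_{B(\mathbf{0},1)}\mathbf{1}\big[\|v\|^d\in I\big]\,q(c,v)\,dv\,dc.
$$

Integrating over $v$ in polar coordinates shows that the right side is $\mathcal{L}(I)$ times its value for $I=(0,1)$, which is $\mathbb{P}(X^i\in A)$. So $U_i$ is uniform and independent of $X^i$. By Lemma 4, $X^i$ determines $X^\circ$ and all $U_j$ with $j\ne i$. In particular, each $U_i$ is independent of $(X^\circ,U_1,\dots,U_{i-1})$, as required. □

**3. Proof of Theorem 2.** We now construct the maps of Proposition 3, check that they are local, and compose them.

3.1. *Stacks and injectivity.* Fix $s>0$. A *stack* is a sequence $Z=(Z_0,Z_1,\dots)\in\mathbb{M}^{\mathbb{N}}$. Let $Q=P_s^{\mathbb{N}}$. This measure is $G$-invariant. It is nonatomic, because a Poisson process is almost surely nonempty and almost surely avoids any given point. So we may fix a Borel isomorphism $\theta:(0,1)\to\mathbb{M}^{\mathbb{N}}$ carrying Lebesgue measure to $Q$.

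For a Borel set $V\subseteq\mathbb{R}^d$, a stack $Z$ and $\nu\in\mathbb{M}$, define two new stacks by

$$
\begin{aligned}
\operatorname{pop}_V(Z)_k&=(Z_{k+1}\cap V)\cup(Z_k\setminus V),\\
\operatorname{push}_V(Z,\nu)_k&=(Z_{k-1}\cap V)\cup(Z_k\setminus V),\qquad\text{where } Z_{-1}:=\nu.
\end{aligned}
$$

LEMMA 7. *If $\nu$ agrees with $Z_0$ on $V$, then $\operatorname{push}_V(\operatorname{pop}_V(Z),\nu)=Z$. If $Z$ has law $Q$, then $\operatorname{pop}_V(Z)$ has law $Q$ and is independent of $Z_0\cap V$.*

PROOF. The first claim is read off from the definitions. For the second, the sets $Z_k\cap V$ and $Z_k\setminus V$, for $k\ge0$, are mutually independent Poisson processes of intensity $s$ on $V$ and on its complement. Each coordinate of $\operatorname{pop}_V(Z)$ joins one of each kind. None is used twice, and $Z_0\cap V$ is not used. □

If the pair at a site $c$ of $\mu$ has label $u$, we call $Z^c=g_c\theta(u)$ the *stack at $c$*. To *write* a stack $Z$ at $c$ is to relabel that pair with $\theta^{-1}(g_c^{-1}Z)$. By Lemma 4, we may write arbitrary stacks at all sites at once. The result has the same skeleton, sites, frames and cells, and its stacks are the ones written. Also, a configuration is determined by its skeleton and its stacks.

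PROOF OF PROPOSITION 3. Define $\psi_s(\mu)=(\mu',\nu)$, where $\mu'$ is obtained from $\mu$ by writing $\operatorname{pop}_{V_c}(Z^c)$ at every site $c$, and

$$
\nu=\bigcup_c\,(Z^c_0\cap V_c).
$$

The set $\nu$ is locally finite, since a bounded set meets finitely many cells. For any $(\mu,\nu)\in\mathbb{M}^2$, let $\zeta_s(\mu,\nu)$ be obtained from $\mu$ by writing $\operatorname{push}_{V_c}(Z^c,\nu)$ at every site $c$ of $\mu$.

Both maps are defined everywhere. They are measurable, because the $i$th site, its pair and its frame are Borel functions of $\mu$, and membership of $z$ in its cell is a Borel condition on $(\mu,z)$. The first part of Lemma 7 gives $\zeta_s\circ\psi_s=\mathrm{id}$.

Let $g\in G$. By (E), the stack of $g\mu$ at $gc$ is $gZ^c$, and writing $gZ$ at $gc$ produces the same label as writing $Z$ at $c$. Since $\operatorname{pop}_{gV}(gZ)=g\operatorname{pop}_V(Z)$ and $\operatorname{push}_{gV}(gZ,g\nu)=g\operatorname{push}_V(Z,\nu)$, both maps are equivariant.

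Finally, let $X$ have law $P_r$ and put $(X',Y)=\psi_s(X)$. Condition on $X^\circ$, which fixes the sites, frames and cells. By Lemma 6 and the invariance of $Q$, the stacks of $X$ are independent with law $Q$. By Lemma 7, so are the stacks of $X'$, and they are independent of the sets $Z_0^c\cap V_c$. These sets are independent Poisson processes of intensity $s$ on the cells, which by Lemma 5 partition $\mathbb{R}^d$ up to a null set. Thus, given $X^\circ$, the process $X'$ has the same law as $X$, and $Y$ is independent of $X'$ with law $P_s$. Averaging over $X^\circ$ shows that $(X',Y)$ has law $P_r\times P_s$. □

3.2. *The finitary property.* One deterministic statement covers both maps.

LEMMA 8. *Let $s>0$ and $n\ge6$. Suppose that $\mu$ is $n$-good, and that $(\mu,\nu)$ and $(\tilde\mu,\tilde\nu)$ agree on $B(\mathbf{0},5n)$. Then $\psi_s(\mu)$ and $\psi_s(\tilde\mu)$ agree on $B(\mathbf{0},n)$, and so do $\zeta_s(\mu,\nu)$ and $\zeta_s(\tilde\mu,\tilde\nu)$.*

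PROOF. By (L), $\mu$ and $\tilde\mu$ have the same sites in $B(\mathbf{0},4n)$, with the same pairs and frames. Hence $\tilde\mu$ is also $n$-good, and each $z$ with $\|z\|\le3n$ has the same nearest sites in both configurations.

Suppose that a cell $V_c$ of either configuration meets $B(\mathbf{0},n)$. Goodness gives $\|c\|<2n$. A point of norm $3n$ is then at distance more than $n$ from $c$ and less than $n$ from some site, so it is not in $V_c$. By convexity, $V_c\subseteq B(\mathbf{0},3n)$.

It follows that $\mu$ and $\tilde\mu$ have the same cells meeting $B(\mathbf{0},n)$, with the same pairs, frames and stacks, and that $\nu$ and $\tilde\nu$ agree on these cells. So each map does the same thing in these cells for the two inputs. The operation at a site $c$ moves or creates points only inside $V_c$, so no other site affects $B(\mathbf{0},n)$. □

3.3. *Proof of the main theorem.* Let $\sigma$ exchange the two coordinates of $\mathbb{M}^2$.

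PROOF OF THEOREM 2. Set

$$
\phi_{r,s}=\zeta_r\circ\sigma\circ\psi_s .
$$

By Proposition 3, $\psi_r$ carries $P_s$ to $P_s\times P_r$ and $\zeta_r\circ\psi_r=\mathrm{id}$. Hence $\zeta_r$ carries $P_s\times P_r$ to $P_s$, and $\psi_r\circ\zeta_r=\mathrm{id}$ holds $(P_s\times P_r)$-almost surely. Since $\sigma\circ\psi_s$ carries $P_r$ to $P_s\times P_r$, the equivariant map $\phi_{r,s}$ is a factor from $r$ to $s$, and $P_r$-almost surely

$$
\phi_{s,r}\circ\phi_{r,s}=\zeta_s\circ\sigma\circ(\psi_r\circ\zeta_r)\circ\sigma\circ\psi_s=\zeta_s\circ\psi_s=\mathrm{id}.
$$

The same holds with $r$ and $s$ exchanged. The sets of fixed points of $\phi_{s,r}\circ\phi_{r,s}$ and of $\phi_{r,s}\circ\phi_{s,r}$ are therefore $G$-invariant Borel sets of full measure, and $\phi_{r,s}$ is a bijection between them. So $\phi_{r,s}$ is an isomorphism with inverse $\phi_{s,r}$.

It remains to find a coding window. Write $\psi_s(\mu)=(\mu',\nu)$, so that $\phi_{r,s}(\mu)=\zeta_r(\nu,\mu')$. Let $N=N(\mu)$ be the least integer $n\ge6$ such that $\mu$ is $5n$-good and $\nu$ is $n$-good, with $N=\infty$ if there is none. Suppose that $N<\infty$ and that $\tilde\mu$ agrees with $\mu$ on $B(\mathbf{0},25N)$. By Lemma 8, $\psi_s(\tilde\mu)$ agrees with $(\mu',\nu)$ on $B(\mathbf{0},5N)$. By Lemma 8 for $\zeta_r$, the images $\phi_{r,s}(\tilde\mu)$ and $\phi_{r,s}(\mu)$ then agree on $B(\mathbf{0},N)$. Thus $w=25N$ is a coding window.

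When $\mu$ has law $P_r$, the configuration $\nu$ has law $P_s$. So for $n\ge6$,

$$
P_r(w>25n)\le P_r(\text{not }5n\text{-good})+P_s(\text{not }n\text{-good}), \tag{3.1}
$$

which tends to $0$ by Lemma 5. Hence $\phi_{r,s}$ is finitary, and by symmetry so is its inverse $\phi_{s,r}$. □

**4. Concluding remarks.** We end with two comments on the construction, neither of which is needed for the proof.

4.1. *An explicit decoding map.* The isomorphism of [11] is explicit. Our only abstract choice is $\theta$, and it too can be made explicit off a null set.

List the points $x_1,x_2,\dots$ of a Poisson process of intensity $s$ by increasing norm. The successive increments of $s\mathcal{L}(B(\mathbf{0},\|x_j\|))$, starting from $0$, are standard exponential variables. The directions $x_j/\|x_j\|$ are uniform on the sphere, and all these variables are independent. Applying distribution functions to the increments and to the polar angles gives independent uniform variables, and hence fair bits. (When $d=1$, a direction is a single bit.) So a stack of law $Q$ amounts to a countable array of independent fair bits, which we can fill with the binary digits of the label.

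This defines $\theta$ as a measure-preserving Borel bijection between Borel sets of full measure. Shrink these sets so that their complements are uncountable, and extend $\theta$ by any Borel isomorphism of the complements.

4.2. *The size of the coding window.* Lemma 5 and (3.1) give more than finiteness. There are $C,a>0$, depending only on $d$, $r$ and $s$, such that the coding windows of $\phi_{r,s}$ and of its inverse each exceed $t$ with probability at most $Ce^{-at^d}$. For translations of the line, exponential tails were noted by Spinka [12].
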